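# Collective modes of a trapped Lieb-Liniger gas: exact periodic solutions of nonlinear hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective modes of a harmonically trapped Lieb-Liniger gas at zero temperature are usually obtained by linearizing the hydrodynamic equations. We remove this approximation. With the exact equation of state, and for almost every interaction strength, we prove that each compressional mode extends to an exactly time-periodic solution of the nonlinear equations, for a set of amplitudes of density one at zero. These solutions have moving vacuum edges and never form a shock. They are constructed by a convergent perturbation theory in coordinates that straighten the sound rays. We obtain the leading dependence of the frequency on the amplitude, and evaluate it in closed form for the lowest compressional mode near the Tonks-Girardeau limit.

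## I. INTRODUCTION

The oscillation frequencies of a trapped one-dimensional Bose gas probe the Lieb-Liniger equation of state [1] between the mean-field and Tonks-Girardeau regimes. Menotti and Stringari estimated the breathing frequency with sum rules [2]. Fuchs, Leyronas and Combescot computed it from the linearized hydrodynamic equations, by fitting the equation of state with solvable models [3]. Later work gave asymptotic expansions [4] and the effects of a finite atom number [5,6]. All these predictions concern infinitesimal oscillations. The finite-amplitude correction near the Tonks-Girardeau limit is raised as a question in [5].

Periodic motions of finite amplitude are known in the two limiting regimes, where the equation of state is a power law and scaling solutions exist [7]. Nonlinear frequency shifts have also been computed for mean-field condensates [8]. Between the limits, it is not clear that a periodic motion exists at all, since periodic sound waves in a uniform isentropic gas steepen into shocks [9]. For a polytropic gas touching vacuum under gravity, Hsu, Lin, Makino and Yang constructed solutions that follow a linear mode for a long but finite time, and noted that the existence of periodic ones was open [10]. Temple and Young study periodic sound waves in a gas with nonuniform entropy and no vacuum, and stress that reflections from the background can balance steepening [11].

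Here we prove that the trapped Lieb-Liniger gas has nonlinear collective modes that persist for all time. The reflections come from the variation of the Luttinger parameter across the cloud. We use a Newton iteration with an approximate inverse, in the manner of Zehnder [12], and an estimate on products of small divisors adapted from Berti and Bolle [13].

## II. TRAPPED LIEB-LINIGER GAS

We set $\hbar$, the atomic mass and the trap frequency equal to one. As in [3], the density $n$ and the velocity $v$ obey

$$n_t+(nv)_z=0,\qquad v_t+vv_z=-\partial_z\left[\mu(n)+z^2/2\right].\tag{1}$$

For a coupling constant $g>0$, the equation of state follows from [1]

$$2\pi\rho(k)=1+\int_{-q}^{q}\frac{2g\,\rho(k')\,dk'}{g^2+(k-k')^2},\qquad n=\int_{-q}^q\rho\,dk .$$

The Luttinger parameter $K=[2\pi\rho(q)]^2\ge1$ and the sound velocity $c=(n\,d\mu/dn)^{1/2}$ satisfy the known identities (see [14])

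$$dn/dq=K/\pi,\qquad c=\pi n/K .\tag{2}$$

Once $k$ is rescaled by $q$, the integral operator is analytic in real $q$ and has norm less than one. Hence $K$ is analytic in $n\ge0$, including at $n=0$, where

$$K=1+4n/g+O(n^2).\tag{3}$$

We also use the impedance $Z=nc$ and the pressure $p(n)=\int_0^nc^2dn$. At $n=0$ they vanish to second and third order respectively.

The equilibrium density is given by $\mu[n_0(x)]=(R^2-x^2)/2$. We fix $g$ and take the radius $R$ as the parameter. It is a monotone analytic function of the central interaction strength $\gamma_0=g/n_0(0)$.

Let $z(t,x)$ be the position of the fluid element whose equilibrium position is $x$. Then $n=n_0/z_x$, and (1) becomes

$$n_0(z_{tt}+z)+\partial_x\,p(n_0/z_x)=0,\qquad |x|<R.\tag{4}$$

A solution with $z_x$ between two positive constants describes a cloud with the equilibrium number of atoms, whose edges move with the fluid. We expand

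$$p\big(n_0/(1+\zeta)\big)=p_0-p_1\zeta-p_2\zeta^2-p_3\zeta^3+O(p_1\zeta^4).$$

Here $p_1=n_0c(n_0)^2$, and the ratios $p_r/p_1$ are bounded. The linear modes are the bounded solutions of

$$\mathcal HY_k\equiv Y_k-(p_1Y_k')'/n_0=\nu_k^2Y_k,\qquad Y_k(-R)=-1 .\tag{5}$$

The dipole mode is $k=1$, with $\nu_1=1$. The frequency computed in [3] is $\nu_2$.

For a given mode $j$, set $N_k=\int n_0Y_k^2dx$, $\Gamma_k=\int p_2Y_j'^2Y_k'dx$ and

$$\beta_j=\frac1{N_j}\left\{\frac34\int p_3Y_j'^4dx-\sum_k\frac{\Gamma_k^2}{N_k}\left[\frac1{\nu_k^2}+\frac1{2(\nu_k^2-4\nu_j^2)}\right]\right\}.\tag{6}$$

This is the usual Lindstedt coefficient for coupled anharmonic oscillators. Our main result is that the formal expansion describes true periodic solutions.

**Theorem 1.** *Let $j\ge2$. For almost every $R$ there is a set of amplitudes $\mathcal A\subset(0,1/2)$, with $|\mathcal A\cap(0,a)|/a\to1$ as $a\to0$, that has the following property. For each $\epsilon\in\mathcal A$, equation (4) has a solution that is even and periodic in $t$, with frequency $\nu$, such that $z(0,-R)=-R-\epsilon$ and*

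$$z=x+\epsilon Y_j(x)\cos\nu t+w,\qquad |w|+|w_x|\le C\epsilon^2|\ln\epsilon|^C,\tag{7}$$

$$\nu^2=\nu_j^2+\beta_j\epsilon^2+O(\epsilon^3|\ln\epsilon|^C).\tag{8}$$

*The solution is analytic in $t$ and in $\int_{-R}^xdx'/c(n_0)$, up to and including the edges. The constants depend on $j$, $g$ and $R$.*

Sections III to V prove existence and (7). Section VI proves (8) and evaluates $\beta_2$ at strong coupling.

## III. COLLECTIVE MODES: LINEAR SPECTRUM AND RESONANCES

Define $\sigma\in[0,\pi]$ by $\ell_0\,d\sigma=dx/c(n_0)$, where $\pi\ell_0$ is the time sound takes to cross the cloud. Write $x=z_0(\sigma)$. Since $d\mu/dq=c$, the equilibrium solves

$$\partial_\sigma z_0=\ell_0c,\qquad \partial_\sigma q=-\ell_0z_0,\tag{9}$$

starting from $(z_0,q)=(-R,0)$ and returning transversally to $q=0$ at $\sigma=\pi$. Thus $\ell_0$, $z_0/R$ and $q/R$ are analytic in $\sigma$ and $R$. As $c=q+O(q^2)$, this remains true at $R=0$, where they equal $1$, $-\cos\sigma$ and $\sin\sigma$.

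Let $f=K^{-1/2}$. Equations (2) and (9) give $(n_0f)_{\sigma\sigma}=(f_{\sigma\sigma}/f-\ell_0^2)\,n_0f$. The substitution $\psi=n_0fY_k$ therefore turns (5) into a regular Dirichlet problem,

$$-\psi_{\sigma\sigma}+V_0\psi=\lambda_k^0\psi,\qquad V_0=f_{\sigma\sigma}/f,\qquad \lambda^0_k=\ell_0^2\nu_k^2 .\tag{10}$$

Its eigenvalues are simple and analytic in $R\ge0$. Both $\psi$ and $n_0f$ vanish at the edges together with their second derivatives. Hence $\partial_\sigma Y_k=0$ there, and $Y_k'=dY_k/dx$ is analytic in $\sigma$.

Set $\Omega_0=\ell_0\nu_j$. We call $R$ *regular* if $\Omega_0\notin\mathbb Z$, $d\Omega_0/dR\ne0$, and $\nu_k\ne l\nu_j$ for all integers $k\ge1$ and $l\ge2$.

**Lemma 1.** *All but countably many radii are regular.*

*Proof.* By (3), $V_0=(2/\gamma_0)\sin\sigma+O(\gamma_0^{-2})$ as $R\to0$. Since $\int_0^\pi\sin\sigma\sin^2k\sigma\,d\sigma=4k^2/(4k^2-1)$, first-order perturbation theory gives

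$$\lambda_k^0=k^2\left[1+\frac{16}{\pi\gamma_0(4k^2-1)}\right]+O(\gamma_0^{-2}).\tag{11}$$

So $\Omega_0^2=\lambda^0_j$ is not constant. The function $\lambda^0_k-l^2\lambda^0_j$ is nonzero at $R=0$ unless $k=jl$, and in that case its first-order term is nonzero. Each excluded condition is therefore the vanishing of a nonzero analytic function. ∎

## IV. COLLECTIVE MODES: NONLINEAR EQUATIONS IN ACOUSTIC COORDINATES

### A. The equations

Let $m$ be the number of atoms to the left of a fluid element. Its equilibrium value $m_0(\sigma)$ satisfies $\partial_\sigma m_0=\ell_0Z$. We describe the motion parametrically, by functions $\vartheta=\nu t$, $m$ and $z$ of $(\phi,\sigma)\in\mathbb R\times[0,\pi]$, subject to three conditions:

- $\vartheta-\phi$ is odd and $2\pi$-periodic in $\phi$, while $m$ and $z$ are even and $2\pi$-periodic.
- $\vartheta_\sigma=z_\sigma=0$ at the edges $\sigma=0,\pi$.
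- $m-m_0$ is divisible by $\sigma^3(\pi-\sigma)^3$.

The unknowns are $\nu$ and $U=(\vartheta,m,z,\ell)$, where $\ell$ is a number. We write $\Omega=\nu\ell$. The equilibrium is $U_0=(\phi,m_0,z_0,\ell_0)$.

With $\{a,b\}=a_\phi b_\sigma-a_\sigma b_\phi$, derivatives with respect to $t$ and $m$ are

$$a_t=\{a,m\}/\{t,m\},\qquad a_m=\{t,a\}/\{t,m\},$$

and the density is $n=1/z_m$.

We use two involutions on one-forms, one attached to the coordinates and one to the sound rays:

$$*d\phi=\Omega\,d\sigma,\quad *d\sigma=d\phi/\Omega;\qquad \star dt=dm/Z,\quad \star dm=Z\,dt .$$

The system to be solved is

$$E\equiv z_{tt}+p(n)_m+z=0,\qquad S\equiv\star dt-*dt=0.\tag{12}$$

The first equation is (4). The second says that the sound rays are the lines $\phi\pm\Omega\sigma=\text{const}$. The equilibrium solves (12) for every $\nu$.

The vacuum edges produce no singularity in (12). For analytic $U$ near $U_0$, the functions $\{t,z\}$ and $n$ have simple zeros at the edges, and $\{t,m\}$ and $Z$ have double zeros. The functions $m_\sigma$ and $\{t,p\}$ vanish at least to second order, and $m_\phi$ to third order. Thus $E$ and $S$ are analytic, and the $d\phi$ components of $S$ and $\star dt$ vanish at the edges. All three are invariant under $\phi\to-\phi$.

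The forms $dt$ and $\star dt$ are independent up to the edges, and

$$(\star-*)\,dt=S,\qquad(\star-*)(\star dt)=-*S.\tag{13}$$

So $\star-*$ is of the size of $S$.

### B. Linearization about an approximate solution

Consider variations of the form

$$\delta U=(\xi\vartheta,\ \xi m,\ \xi z+X,\ b\ell),\qquad \xi=\xi^\phi\partial_\phi+\xi^\sigma\partial_\sigma,\tag{14}$$

with $b$ constant, $\xi^\phi$ odd, and $\xi^\sigma$ and $X$ even. They preserve the three conditions above provided that

$$\xi^\sigma=\partial_\sigma\xi^\phi=X_\sigma=0\quad\text{at the edges.}\tag{15}$$

The field $\xi$ is a change of coordinates, and it changes $E$ by $\xi E$. The displacement $X$ changes $E$ by

$$X_{tt}-(Z^2X_m)_m+X=\frac{d(Z\star dX)}{dt\wedge dm}+X .$$

From (2) we have $q_t/Z=-z_{mt}$ and $Zq_m=p_m$. Hence

$$d\star dq=-(z_{tt}+p_m)_m\,dt\wedge dm=dt\wedge d(z-E).\tag{16}$$

The product rule gives

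$$\pi\,d\big(K^{-1}\star d(nX)\big)=n^{-1}d(Z\star dX)+X\,d\star dq .$$

Combining these with $dt\wedge dm=n\,dt\wedge dz$, we obtain

$$\delta E=\xi E+\frac{\pi\,d\big(K^{-1}\star d(nX)\big)+X\,dt\wedge dE}{dt\wedge dz}.\tag{17}$$

If $\star$ is replaced by $*$, the main term becomes a wave operator with constant principal part. With $\psi=nfX$, $\Box=\Omega^2\partial_\phi^2-\partial_\sigma^2$ and $\chi=\Omega\{t,z\}/(\pi f)$, we have

$$\frac{\pi\,d\big(K^{-1}*d(nX)\big)}{dt\wedge dz}=\frac{\mathcal W\psi}{\chi},\qquad \mathcal W=\Box+V,\qquad V=-\frac{\Box f}{f}.\tag{18}$$

The potential $V$ is analytic up to the edges. At equilibrium it equals $V_0$.

For the second equation, let $L_\xi$ be the Lie derivative. The displacement $X$ changes $\ln Z$ by

$$h=-\frac{d\ln Z}{d\ln n}\,\frac{\{t,X\}}{\{t,z\}},$$

which is analytic when (15) holds. Therefore

$$\delta S=L_\xi S+\mathcal M\,dt-h\star dt,\qquad \mathcal M=[L_\xi,*]-b\,\Omega\,\partial_\Omega * .\tag{19}$$

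### C. The ray equation

We shall need to solve $\mathcal M\,dt=A$. Here $A$ is a one-form invariant under $\phi\to-\phi$, whose $d\phi$ component vanishes at the edges. Set

$$\phi_\pm=\phi\pm\Omega\sigma,\qquad D_\pm=\partial_\phi\pm\Omega^{-1}\partial_\sigma,\qquad \xi^\pm=\xi^\phi\pm\Omega\xi^\sigma .$$

Since $*d\phi_\pm=\pm d\phi_\pm$, one finds $\mathcal M\,d\phi_\pm=\pm(D_\mp\xi^\pm+b)\,d\phi_\mp$. The equation thus reads

$$D_\mp\xi^\pm+b=A^\pm,\qquad A^\pm=\pm A(D_\mp)/D_\pm t .\tag{20}$$

Its solutions with $\xi^\sigma=0$ at $\sigma=0$ are

$$\xi^\pm=a(\phi_\pm)\mp\Omega\int_0^\sigma\big[A^\pm(\phi_\pm\mp\Omega\sigma',\sigma')-b\big]d\sigma'.\tag{21}$$

The condition $\xi^\sigma=0$ at $\sigma=\pi$ is

$$a(\phi+\pi\Omega)-a(\phi-\pi\Omega)+2\pi\Omega b=\Omega\sum_\pm\int_0^\pi A^\pm\big(\phi\pm\Omega(\pi-\sigma'),\sigma'\big)d\sigma'.\tag{22}$$

Because $A^+(-\phi,\sigma)=A^-(\phi,\sigma)$, the right side is even. Its mean determines $b$. Its harmonics, divided by $2i\sin\pi\Omega l$, determine an odd function $a$.

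The field $\xi$ then has the required parity and vanishes at $(0,0)$. At the edges $A^+=A^-$ and $\xi^+=\xi^-$, so (20) gives $\partial_\sigma\xi^\phi=0$, as required by (15).

As a first application, take $U=U_0$, $\nu=\nu_j$, $X=Y_j\cos\phi$ and $A=h\star dt$. Only the harmonics $\pm1$ occur, so (22) can be solved whenever $\Omega_0\notin\mathbb Z$. We call the resulting variation $u_*$. It solves the linearization of (12) at equilibrium, and its wave function is $\psi_*=n_0fY_j\cos\phi$.

## V. CONVERGENT PERTURBATION THEORY

### A. Norms and small divisors

Fix a regular radius, and a small compact interval $I$ around it on which $\Omega_0\notin\mathbb Z$ and $d\Omega_0/dR\ne0$. Constants $C$ depend only on $j$, $g$ and $I$, and $\epsilon$ is always taken small enough. Choose $\Lambda>\max_I\Omega_0$ and set

$$\mathcal D_s=\{(\phi,\sigma)\in\mathbb C^2:\ |\mathrm{Im}\,\phi|+\Lambda\,\mathrm{dist}(\sigma,[0,\pi])<s\}.$$

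This domain is convex. With any point $(\phi,\sigma)$ it contains $(\phi\pm\Omega\sigma,0)$ for $0<\Omega\le\Lambda$, so integrals such as (21) can be taken along straight segments.

We take $s_0/2\le s\le s_0<1$. Here $s_0$ is so small that the equilibrium is holomorphic near the closure of $\mathcal D_{s_0}$, with $K\ne0$ and with $n_0$ vanishing only at the edges.

Let $|\cdot|_s$ be the supremum on $\mathcal D_s$, and $\|\cdot\|_s$ the supremum of all derivatives up to order ten. For quantities defined on a set of radii in $I$, all norms include the supremum over $R$ and the Lipschitz constant in $R$. The constructions below preserve reality for real arguments.

By convexity, dividing by $\sigma(\pi-\sigma)$ a function that vanishes at the edges costs one derivative. Counting these divisions, $E$, $S$, $V$ and $\partial_\phi^4V$ involve fewer than ten derivatives of $U$. They are therefore holomorphic functions of $(U-U_0,\nu,R)$, bounded in $|\cdot|_s$, on a complex neighborhood whose size in $\|\cdot\|_s$ does not depend on $s$.

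Put

$$U=U_0+\epsilon u,\qquad G(u,\nu)=(E,S)/\epsilon .$$

Since $(E,S)$ vanishes at $U_0$ for every $\nu$, the map $G$ and its derivatives are bounded uniformly in $\epsilon$ for bounded $u$. Moreover $G(u_*,\nu_j)=O(\epsilon)$. We work in the region

$$\|u-u_*\|_s+|\nu-\nu_j|\le\sqrt\epsilon .\tag{23}$$

There $V-V_0$ and $\partial_\phi^4V$ are $O(\epsilon)$.

Let $\bar V$ be the average of $V$ over $\phi$, and let $\lambda_k=k^2+O(1)$ be the Dirichlet eigenvalues of $-\partial_\sigma^2+\bar V$. With $\kappa=|\ln\epsilon|^{-2}$, we impose

$$\mathrm{dist}(\Omega l,\mathbb Z)\ge\frac{\kappa}{l^2}\quad(l\ge1),\qquad |\lambda_k-\Omega^2l^2|\ge\frac\kappa l\quad(k\ge1,\ l\ge2).\tag{24}$$

Below, $0<\delta\le s_0/4$, and $P$ denotes any bound of the form $(\kappa\delta)^{-C}$.

The first condition in (24) shows that the solution (21), (22) of the ray equation satisfies

$$|\xi|_{s-\delta}+|b|\le P|A|_s .\tag{25}$$

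The Lipschitz part of this estimate costs only one more derivative and one more power of the divisors.

For the wave operator, let $\Pi$ be the orthogonal projection on $\psi_*$ in $L^2(d\phi\,d\sigma)$.

**Lemma 2.** *Assume (23) and (24). For even periodic $F$, the equation $(\mathcal W+\Pi)\psi=F$ has a unique even periodic solution $\psi=\mathcal RF$ vanishing at the edges, and $|\psi|_{s-\delta}\le P|F|_s$.*

*Proof.* Write $\psi=\sum_l\psi_l(\sigma)e^{il\phi}$ for real $\sigma$. The diagonal part of the operator consists of the self-adjoint blocks

$$T_l=-\partial_\sigma^2+\bar V-\Omega^2l^2,$$

to which the projection on the $j$th eigenfunction of (10) is added when $l=\pm1$. Let $d_l$ be the distance from zero to the spectrum of $T_l$. For $|l|\le1$ the blocks are small perturbations of invertible operators, so $d_l\ge1/C$. For the others, $d_l\ge\kappa/|l|$.

We claim that, for $r=|l-l'|\ge1$,

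$$d_ld_{l'}\ge\kappa^4/(Cr^4).\tag{26}$$

Let $C_1$ be a large constant. If $|l|\le C_1r^2/\kappa$, then $|l'|\le(C_1+1)r^2/\kappa$, and (26) follows from the separate bounds.

Otherwise $|l|/2\le|l'|\le2|l|$. Since $\mathrm{dist}(\Omega r,\mathbb Z)\ge\kappa/r^2$, one of $\Omega l$ and $\Omega l'$ is at distance at least $\kappa/(2r^2)$ from $\mathbb Z$. The corresponding $d$ is at least

$$\frac{\Omega|l|\kappa}{4r^2}-C\ \ge\ \frac{\Omega|l|\kappa}{8r^2},$$

provided $C_1$ is large enough. The other is at least $\kappa/(2|l|)$. This proves (26).

Now use the norm $\sum_le^{(s-\delta/2)|l|}\|\psi_l\|_{L^2}$. The $r$th harmonic of $V$ is at most $C\epsilon r^{-4}e^{-s|r|}$. By (26), the operator $B=|T|^{-1/2}(V-\bar V)|T|^{-1/2}$ has norm at most $C\epsilon\kappa^{-2}\sum_{r\ge1}r^{-2}<1/2$. Hence

$$\mathcal W+\Pi=|T|^{1/2}(\mathrm{sgn}\,T+B)|T|^{1/2}$$

is inverted by a Neumann series. The two outer factors cost only powers of $|l|/\kappa$.

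The equation then bounds $\partial_\sigma^2\psi_l$ in $L^2$. Thus $\psi_\sigma(\phi,0)$ is bounded by $P|F|_s$ for $|\mathrm{Im}\,\phi|<s-\delta$. To reach complex $\sigma$ we use d'Alembert's formula,

$$\psi=\frac12\int_{-\sigma}^{\sigma}\psi_\sigma(\phi+\Omega r,0)\,dr+\frac12\int_0^\sigma\!d\sigma'\!\int_{\sigma'-\sigma}^{\sigma-\sigma'}(V\psi+\Pi\psi-F)(\phi+\Omega r,\sigma')\,dr .$$

The boundary term and $\Pi\psi$ are already known, and the triangle of integration lies in $\mathcal D_{s-\delta}$. The $r$th power of this Volterra operator has norm at most $C^r/(2r)!$. Iteration therefore gives the holomorphic extension and its bound.

The Lipschitz bound in $R$ follows from the resolvent identity and Cauchy's estimates. ∎

### B. One step of the iteration

**Lemma 3.** *Assume (23) and (24), and let $e=|G(u,\nu)|_s$. There is an admissible correction $(\Delta u,\Delta\nu)$, whose $z$ component vanishes at $(0,0)$, such that*

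$$\|\Delta u\|_{s-\delta}+|\Delta\nu|\le Pe,\qquad |G+DG\,(\Delta u,\Delta\nu)|_{s-\delta}\le Pe^2 .$$

*Proof.* We split $\delta$ into a fixed number of equal parts, one for each use of (25), Lemma 2 or Cauchy's estimates.

*(i) Frequency and displacement.* We first solve

$$\mathcal W\psi=-\chi\,(E+\Delta\nu\,\partial_\nu E)/\epsilon,\qquad\psi_\sigma(0,0)=0,\tag{27}$$

with $\psi=0$ at the edges. Take

$$\psi=\mathcal R\big[-\chi(E+\Delta\nu\,\partial_\nu E)/\epsilon+\tau\psi_*\big],$$

and fix the numbers $\Delta\nu$ and $\tau$ by the two conditions $\Pi\psi=\tau\psi_*$ and $\psi_\sigma(0,0)=0$.

At equilibrium $\chi=\ell_0^2n_0f$, and in general $\partial_\nu E=2z_{tt}/\nu$. By (23),

$$-\chi\,\partial_\nu E/\epsilon=2\nu_j\ell_0^2\psi_*+O(\sqrt\epsilon),\qquad(\mathcal W+\Pi)\psi_*=\psi_*+O(\sqrt\epsilon).$$

Our two conditions involve only real points, so their coefficients can be estimated by Lemma 2 with the fixed loss $\delta=s_0/4$. After normalization by $\psi_*$ and by $\partial_\sigma\psi_*(0,0)\ne0$, their matrix is

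$$\begin{pmatrix}2\nu_j\ell_0^2&0\\2\nu_j\ell_0^2&1\end{pmatrix}+O(\kappa^{-C}\sqrt\epsilon).$$

It is invertible. Hence $\psi$, $\Delta\nu$ and $X=\psi/(nf)$ are $O(Pe)$, and $X(0,0)=0$.

*(ii) The edge condition.* Since $\chi$ vanishes at the edges, so does $\mathcal W\psi$. By (18), this means that

$$2q_\sigma X_\sigma+q_{\sigma\sigma}X=0$$

there. At the edges we also have $q_\sigma\ne0$, $dt\wedge dz=0$ and $d*dq=-\Omega^{-1}q_{\sigma\sigma}\,d\phi\wedge d\sigma$. Equations (13) and (16) then give $q_{\sigma\sigma}=O(Pe)$. Thus $X_\sigma=O(Pe^2)$ at the edges.

Subtract from $X$ the cubic polynomial in $\sigma$ that vanishes at both edges and has the same slopes as $X$ there. The result $\tilde X$ satisfies (15), $\tilde X(0,0)=0$ and $\tilde X-X=O(Pe^2)$.

*(iii) The rays.* Compute $h$ from $\tilde X$, and solve the ray equation with

$$A=h\star dt-(S+\Delta\nu\,\partial_\nu S)/\epsilon .$$

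This form has the required parity and edge behavior, and it is $O(Pe)$ because $\partial_\nu S=O(\epsilon)$. Define $\Delta u$ by (14), with $\tilde X$ in place of $X$. The first estimate of the lemma follows from (25).

*(iv) The remainder.* By (19), the $S$ component of $G+DG\,(\Delta u,\Delta\nu)$ is $L_\xi S=O(Pe^2)$. By (17), (18) and (27), the $E$ component is

$$\xi E+\frac{\pi\,d\big[K^{-1}(\star-*)\,d(n\tilde X)+K^{-1}*d\big(n(\tilde X-X)\big)\big]+\tilde X\,dt\wedge dE}{dt\wedge dz}.$$

The first term and the numerator are $O(Pe^2)$, by (13) and step (ii). The quotient is holomorphic, because the variation is admissible and $E$ is holomorphic for all admissible $U$. The division therefore costs one derivative, and the quotient is $O(Pe^2)$ as well. ∎

### C. Convergence

Start from $(u_*,\nu_j)$, defined for all $R\in I$. At step $i\ge0$ take $s_i=s_0(1+2^{-i})/2$. Discard the radii for which the current iterate violates (24) with $\kappa$ replaced by $\kappa_i=\kappa(1+2^{-i})$. On the remaining radii apply Lemma 3 with $\delta=s_i-s_{i+1}$.

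Let $e_i$ be the error at step $i$. By Lemma 3 and Taylor's formula, the correction is at most $P_ie_i$ and

$$e_{i+1}\le P_ie_i^2,\qquad P_i=(2^{i+1}/\kappa)^C,\qquad e_0=O(\epsilon).$$

Since $P_iP_{i+2}=P_{i+1}^2$, we have $P_{i+2}e_{i+1}\le(P_{i+1}e_i)^2$. The $i$th correction is therefore at most $\eta^{2^i}$, where

$$\eta=\epsilon|\ln\epsilon|^C .$$

The corrections sum to at most $2\eta\ll\sqrt\epsilon$, so (23) holds at every step. For each radius that is never discarded, the iterates converge on $\mathcal D_{s_0/2}$ to an exact solution of (12), with

$$\|u-u_*\|_{s_0/2}+|\nu-\nu_j|\le2\eta,\qquad z|_{\phi=\sigma=0}=-R-\epsilon .$$

To return to the variables $(t,x)$, define $\tilde\sigma$ by $m_0(\tilde\sigma)=m(\phi,\sigma)$. Write $\tilde\sigma=\sigma+\sigma(\pi-\sigma)\zeta$, subtract $m_0(\sigma)$, and divide by $\sigma^3(\pi-\sigma)^3$. The implicit function theorem then gives a holomorphic $\zeta=O(\epsilon)$.

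Thus $(\phi,\sigma)\mapsto(\vartheta,\tilde\sigma)$ is an analytic diffeomorphism close to the identity, and $x=z_0(\tilde\sigma)$. The field $\xi$ in $u_*$ drops out of $z-x$ to first order. On a fixed complex neighborhood we therefore have

$$z-x=\epsilon Y_j\cos\vartheta+w,\qquad w=O(\epsilon\eta).$$

The derivative $\partial_{\tilde\sigma}(z-x)=(n_0/n-1)\,\partial_{\tilde\sigma}z_0$ vanishes at the edges, and so does $\partial_{\tilde\sigma}w$. Dividing by $\partial_{\tilde\sigma}z_0$ gives $w_x=O(\epsilon\eta)$. This proves (7).

### D. Measure of the discarded parameters

At each step $\Omega-\Omega_0$ has Lipschitz constant $O(\eta)$, so $|\Omega(R)-\Omega(R')|\ge|R-R'|/C$. By the min-max principle, the $\lambda_k$ are Lipschitz in $R$, uniformly in $k$ and in the step. Hence there is a fixed $l_0$ such that, for $l>l_0$, the quantity $\lambda_k-\Omega^2l^2$ changes by at least $l^2|R-R'|/C$ between $R$ and $R'$.

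We shrink $I$ around its regular radius so that the second condition in (24) holds automatically for $2\le l\le l_0$. Every other condition, for given $l$ and a given integer $k$, fails on a set of diameter at most $C\kappa/l^3$. At most $Cl$ values of $k$ can fail. So the harmonic $l$ removes a measure of at most $C\kappa/l^2$ at any one step.

At step $i\ge1$, the conditions with $l\le2^i$ follow from those of the previous step. Indeed, $\Omega$ and $\lambda_k$ have moved by at most $C\eta^{2^{i-1}}\ll\kappa2^{-4i}$, while $\kappa_{i-1}-\kappa_i=\kappa2^{-i}$. Step $i$ therefore removes at most $C\kappa2^{-i}$, and all the steps together remove at most $C\kappa$.

Let $\mathcal B$ be the set of discarded pairs $(R,\epsilon)$. It is measurable, since each iterate is continuous in $(R,\epsilon)$ where it is defined. For a small $\epsilon_0$,

$$\int_I dR\int_0^{\epsilon_0}\mathbf 1_{\mathcal B}\,\frac{d\epsilon}\epsilon\le C\int_0^{\epsilon_0}\frac{d\epsilon}{\epsilon\ln^2\epsilon}<\infty .$$

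For almost every $R\in I$ the inner integral is finite. For such $R$,

$$\frac1a\int_0^a\mathbf 1_{\mathcal B}\,d\epsilon\le\int_0^a\mathbf 1_{\mathcal B}\,\frac{d\epsilon}\epsilon\longrightarrow0\qquad(a\to0).$$

Countably many intervals $I$ cover the regular radii. With Lemma 1, this proves all of Theorem 1 except (8).

## VI. FREQUENCY SHIFT AND LOWEST COMPRESSIONAL MODE

For $y=z-x$, equation (4) reads

$$n_0(\nu^2y_{\vartheta\vartheta}+\mathcal Hy)=\partial_x\left[p_2y_x^2+p_3y_x^3+O(p_1y_x^4)\right].\tag{28}$$

Insert (7), and let $w_l$ be the coefficient of $\cos l\vartheta$ in $w$. For $l=0,2$, the operator $\mathcal H-l^2\nu^2$ has a bounded inverse from the dual of the energy space to the energy space, because $R$ is regular. Hence

$$w_l=-\frac{\epsilon^2}2\sum_k\frac{\Gamma_kY_k}{N_k(\nu_k^2-l^2\nu_j^2)}+O(\epsilon^2\eta)$$

in the energy norm $[\int(n_0y^2+p_1y_x^2)dx]^{1/2}$.

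Projecting (28) on $Y_j\cos\vartheta$ gives

$$(\nu^2-\nu_j^2)\,\epsilon\,[N_j+O(\eta)]=\epsilon\int p_2Y_j'^2(2w_0'+w_2')\,dx+\frac34\epsilon^3\int p_3Y_j'^4dx+O(\epsilon^2\eta^2).$$

Substituting $w_0$ and $w_2$ yields (8). This completes the proof of Theorem 1. ∎

We now take $j=2$ and $\gamma_0\gg1$. In this limit $2\nu_2$ approaches $\nu_4$, so the fourth mode contributes to $\beta_2$ at leading order even though its coupling to the breathing mode is small.

**Theorem 2.** *As $\gamma_0\to\infty$,*

$$R^2\beta_2=\frac{1144}{105\,\pi\gamma_0}+O(\gamma_0^{-2}).\tag{29}$$

*Proof.* Put $\alpha=1/\gamma_0$ and $D=256\alpha/(15\pi)$. Throughout the proof we omit terms of order $\alpha^2$. Since $\nu_k^2=\lambda_k^0/\lambda_1^0$, equation (11) gives

$$\nu_2^2=4-D,\qquad \nu_4^2-4\nu_2^2=-\tfrac{16}{21}D .$$

The first value is the known linear result [4,5].

Measure lengths in units of $R$, densities in units of $R/\pi$ and pressures in units of $R^3/\pi$. Then $n_0=\sqrt{1-x^2}+O(\alpha)$ and $p=n^3/3-2\alpha n^4$. Up to $O(\alpha^2p_1)$,

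$$p_0=\tfrac13p_1+\tfrac23\alpha n_0^4,\qquad p_2=-2p_1+4\alpha n_0^4,\qquad p_3=\tfrac{10}3p_1-\tfrac{40}3\alpha n_0^4 .$$

By the analyticity shown in Section III, $Y_2'=1+O(\alpha)$ uniformly. We rescale $Y_2$ so that $\int p_1(Y_2'-1)dx=0$, which changes $\beta_2$ only by a factor $1+O(\alpha)$. Then

$$\int p_1Y_2'^r\,dx=(3-D)N_2\qquad(r=2,3,4).$$

*The term $k=2$.* To leading order $N_2=\pi/8$ and $\int n_0^4dx=16/15$, so $\alpha\int n_0^4dx=DN_2/2$. It follows that

$$\Gamma_2/N_2=-6+4D,\qquad N_2^{-1}\int p_3Y_2'^4dx=10-10D .$$

Together with the first term of (6), the term $k=2$ gives

$$\frac34(10-10D)-\frac56\,\frac{(6-4D)^2}{4-D}=\frac58D .$$

*The term $k=4$.* The normalization of $Y_4$ cancels in (6), so we take $Y_4=8x^3-4x+O(\alpha)$. To leading order,

$$N_4=\pi/2,\qquad Q\equiv\int n_0^4Y_4'\,dx=-64/105 .$$

Let $J=\int p_1Y_4'dx$. Testing (5) against $x$ and using $p_0'=-xn_0$, we get

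$$J=(\nu_4^2-1)\int p_0Y_4'\,dx=[15+O(\alpha)]\left(\tfrac13J+\tfrac23\alpha Q\right).$$

Hence $J=-\tfrac52\alpha Q$. Since $Y_2'^2=2Y_2'-1+O(\alpha^2)$ and $\int p_1Y_2'Y_4'dx=0$, we have $\Gamma_4=2J+4\alpha Q=-\alpha Q$. The contribution to (6) is

$$-\frac{\Gamma_4^2}{2N_2N_4(\nu_4^2-4\nu_2^2)}=\frac3{224}D .$$

*The other terms.* The functions $Y_k'$ are orthogonal with weight $p_1$, with squared norms $(\nu_k^2-1)N_k$. For $k\ne2$, $\Gamma_k$ is the scalar product of $Y_k'$ with $p_2Y_2'^2/p_1+2Y_2'=O(\alpha)$. For $k\ne4$ we have $|\nu_k^2-4\nu_2^2|\ge\nu_k^2/C$. By Bessel's inequality, the remaining terms sum to $O(\alpha^2)$.

Adding the contributions gives $R^2\beta_2=\frac{143}{224}D$, which is (29). ∎

Keeping the leading terms in the amplitude, and then in $1/\gamma_0$, the breathing frequency is

$$\nu^2\simeq4-\frac{256}{15\pi\gamma_0}\left[1-\frac{143}{224}\left(\frac\epsilon R\right)^2\right].\tag{30}$$

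A finite amplitude thus moves the frequency back toward the Tonks-Girardeau value. Keeping only the breathing mode would give $5/8$ in place of $143/224$.

## VII. DISCUSSION

For almost every interaction strength, each mode of the linearized theory of [3] is the small-amplitude limit of exact periodic flows of the Lieb-Liniger gas. The frequency of [3] is the first term of (8), and the next term is given by (6). The only properties of the equation of state that we used are the analyticity and positivity of $K(n)$ down to zero density, and its nonzero slope there.

Two consequences follow directly. First, equation (4) is invariant under $z\to z+a\cos(t-t_0)$, so a dipole oscillation of any amplitude can be superposed on our solutions. Second, at zero entropy the equations (1) agree with generalized hydrodynamics as long as no shock forms [15]. Our solutions are therefore also periodic solutions of that theory.

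The results are statements about the hydrodynamic equations, which we take as the model of the gas, as in [3]. The amplitudes are small, and we have not shown that their range is uniform in $\gamma_0$. This is why the order of the limits is specified in (30). We make no claim about the excluded amplitudes and couplings, or about the stability of the periodic solutions.
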